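\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathcal K}
\newcommand{\Prob}{\mathbb P}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{On Intermittency in a Discrete Model of Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study statistically stationary solutions of the mixed
Obukhov-Novikov shell model in the limit of vanishing viscosity. A
random force and a drag act on the largest scale only. Kolmogorov's
theory predicts that the moment of order $p$ of the velocity at wave
number $k$ decays like $k^{-\zeta_p}$ with $\zeta_p=p/3$. We prove
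that for white noise forcing, any large shell ratio $\la$, and a
suitable ratio of the two coupling constants, all exponents of order
$p\ge3$ lie between $1-e^{-\la}$ and $1$. For random kicks with a
power law tail, we obtain anomalous scaling on an open set of
parameters.
\end{abstract}

\maketitle

\section{Introduction}

To derive intermittency from the equations of motion is a central
open problem in the theory of turbulence. According to Kolmogorov,
the $p^{\rm th}$ moment of velocity fluctuations at wave number $k$
should scale like $k^{-p/3}$. Experiments give smaller exponents for
$p>3$, so that fluctuations become more and more uneven at small
scales \cite{Fr}. Shell models, which keep one variable for each
range of wave numbers, show the same anomaly in numerical simulations
(see \cite{JPV} and the review \cite{Bi}). Even for them a proof has
been lacking. The purpose of this paper is to give one for a
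classical model, in a particular range of parameters.

Let $\la>1$ and $k_j=\la^j$. Kiselev and Zlato\v s \cite{KZ} observed
that a real, quadratic, energy conserving nearest neighbor coupling
with the scaling of the Euler equation must be a combination of two
basic ones. The first is due to Obukhov \cite{Ob}, and the second to
Desnyansky and Novikov \cite{DN} and to Katz and Pavlovi\'c
\cite{KP}. We give them the coefficients $1$ and $\eps$. With
$w_j\equiv u_j+\eps u_{j-1}$, the resulting \emph{mixed model} is
\begin{align}
u_j'&=\la^ju_{j-1}w_j-\la^{j+1}u_{j+1}w_{j+1}-\nu\la^{2j}u_j,
\qquad j\ge1,\label{model}\\
du_0&=-(\la u_1w_1+u_0)\,dt+dZ.\label{zero}
\end{align}
Here $\nu\in(0,1]$ is the viscosity, and the lowest mode is subject
to a linear drag and a random force $dZ$. For each $\nu$ choose any
stationary solution, and write $\av{\cdot}$ for the expectation. The
structure functions are $S_p^\nu(j)\equiv\av{|u_j|^p}$, and their
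lower and upper scaling exponents are
\[
\zeta_p^-\equiv\liminf_{j\to\infty}\liminf_{\nu\to0}
\frac{-\log S_p^\nu(j)}{\log k_j},\qquad
\zeta_p^+\equiv\limsup_{j\to\infty}\limsup_{\nu\to0}
\frac{-\log S_p^\nu(j)}{\log k_j}.
\]

Rigorous work on the statistics of such models has mostly concerned
the pure Desnyansky-Novikov coupling, and it supports Kolmogorov's
picture (see \cite{CDF} for a survey). Cheskidov and Friedlander
\cite{CF} showed that with a constant force the attractor is a fixed
point, which approaches the Kolmogorov spectrum as $\nu\to0$.
Friedlander, Glatt-Holtz and Vicol \cite{FGV} proved anomalous
dissipation for white noise forcing. Anomalous exponents have been
obtained in systems built for that purpose. Bianchi and Morandin
\cite{BM} found them for the fixed point of a tree model with unequal
coefficients on different branches, and Mailybaev \cite{M2}
constructed an exactly solvable intermittent shell model. To our
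knowledge, the following is the first proof of anomalous scaling for
the stationary states of one of the classical shell models.

\begin{theorem}\label{thm1}
There is $\la_0$ such that for each $\la\ge\la_0$ one can find
$\eps=\exp(-\frac\pi2\la+O(\log\la))$ with the following property. If
$Z$ is a standard Brownian motion, then for any choice of stationary
solutions,
\begin{equation}\label{zeta}
1-e^{-\la}\le\zeta_p^-\le\zeta_p^+\le1\qquad\text{for all }p\ge3.
\end{equation}
Moreover, there is $C=C(\la)$ such that for all large $j$,
\begin{equation}\label{precise}
\sup_\nu S_3^\nu(j)\le Ck_j^{-1+e^{-\la}},\qquad
\liminf_{\nu\to0}\Prob(u_j\ge1)\ge
k_j^{-1}\exp\big(-e^{C\sqrt{\log j}}\big).
\end{equation}
\end{theorem}

The last factor in \eqref{precise} is $k_j^{-o(1)}$. Since
$S_2^\nu\le(S_3^\nu)^{2/3}$, the flatness $S_4^\nu(j)/S_2^\nu(j)^2$
exceeds $k_j^{1/3-2e^{-\la}}$ when $j$ is large and $\nu$ is small
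enough. In Kolmogorov's theory it is bounded. Up to the error
$e^{-\la}$, the exponents \eqref{zeta} are those of Burgers turbulence
\cite{Bo}.

The value of $\eps$ in Theorem \ref{thm1} is tuned. No tuning is
needed if large values of the force are somewhat more likely.

\begin{theorem}\label{thm2}
Let $\la\ge\la_0$, $e^{-2\la}\le\eps\le e^{-\la}$, and $q>4$. Let $Z$
be a compound Poisson process of rate one whose jumps $J$ satisfy
$\Prob(J>A)=A^{-q}$ for $A\ge1$. Then for any choice of stationary
solutions and $3\le p<q$,
\[
(1-\la^3\eps)\frac{q-p}{q-3}\le\zeta_p^-\le\zeta_p^+\le
1+\frac{q+1}{\log_2\la}.
\]
In particular, if also $\la\ge2^{4(q+1)}$, then $\zeta_4^+<2\zeta_2^-$
and the flatness grows like a power of $k_j$.
\end{theorem}

The main idea comes from the proof of global regularity for the
Obukhov model ($\eps=0$) in \cite{KZ}. It is shown there that a
singularity would have to be carried by a thin wave, and that such a
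wave cannot survive. The mode $u_{j+1}$ becomes active only when
$\la^{j+1}\int u_j\,dt$ has made up for the logarithm of its small
initial value. Before that happens, $u_{j-1}$ turns negative and
reverses the flow of energy. We use the same race for the opposite
purpose. The second coupling gives each mode a seed of relative size
about $\eps$, so the delay is the same at all scales. We choose $\eps$
so that the wave moves on just as $u_{j-1}$ passes through zero. The
wave then leaves no energy behind. It visits the mode $j$ with
amplitude of order one for a time of order $k_j^{-1}$, which explains
\eqref{zeta}.

In a stationary state the wave has to cross a rough background, about
whose evolution we know almost nothing. We therefore need stability
in the energy norm, far below the regularity at which the inviscid
model is known to be well posed. We show that the wave survives a
perturbation of size $b$ for at least $\exp(c\log^2b)$ steps. This is
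long enough to outweigh the Gaussian cost of launching it.

Several other ingredients have a history. The idea that self-similar
pulses cause intermittency goes back to Siggia \cite{Si}. Dombre and
Gilson \cite{DG} studied such pulses numerically in the mixed model,
viewing them as traveling waves, and Mailybaev \cite{M1} related
anomalous exponents to blowup. Delaying a transfer of energy by
amplifying a tiny seed is also a device of Tao's construction
\cite{Ta}. Blowup in the mixed model with a small Obukhov coupling was
proved by Jeong and Li \cite{JL}, and in an Obukhov model with
super-exponential wave numbers by Palasek \cite{Pa}; see also
\cite{CDP}. Kim \cite{Ki} proved stable blowup in the GOY and Sabra
models by a computer assisted contraction argument near a traveling
wave. These blowup theorems do not address stationary statistics.

Our results leave a number of questions open. We do not treat
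$\la=2$, or the GOY and Sabra models. We do not know whether the
tuning can be dropped for white noise. We also do not determine the
exponents for $p<3$, or prove that the mean viscous dissipation has a
positive limit.

Section 2 contains the basic identities. The upper bounds on moments
are proved in Section 3, the wave is studied in Section 4, and the
theorems are derived in Section 5. Existence of solutions is discussed
in an appendix.

\section{Preliminaries}

Throughout, $\la$ is large and
\[
\eps=e^{-\theta\la},\quad\theta\in[1,2],\qquad\ell\equiv\log\la.
\]
The constants $c,C$ and those in $O(\cdot)$ are absolute. The symbol
$o(\cdot)$ refers to $\la\to\infty$ and is uniform in everything else.
Constants $C_\la$ may depend on $\la$, $\eps$, $q$ and the order of a
moment, but never on $\nu$ or the mode. We write $\|\cdot\|$ for the
norm in the space of square summable sequences, and
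$e_0=(1,0,0,\dots)$. Let
\[
E_j\equiv\sum_{i\ge j}u_i^2,\qquad
\Delta_j\equiv\nu\sum_{i\ge j}\la^{2i}u_i^2,\qquad
R_j(t)^2\equiv E_j(t)+2\int_0^t\Delta_j .
\]

\begin{proposition}\label{exist}
Let $\nu>0$. For each $u(0)$ of finite energy and each locally bounded
measurable path $Z$ with $Z(0)=0$, the system \eqref{model},
\eqref{zero} has a unique global solution with locally bounded energy.
For $j\ge1$ it satisfies
\begin{gather}
(R_j^2)'=2\la^ju_{j-1}u_jw_j,\label{flux}\\
\big((u_0-Z)^2+R_1^2\big)'=2\la Zu_1w_1-2u_0(u_0-Z).\label{energy}
\end{gather}
For the forces in Theorems \ref{thm1} and \ref{thm2}, the resulting
Markov process has a stationary measure.
\end{proposition}

By a \emph{weak solution} of the inviscid model we mean a family of
continuous functions $u_j$, $j\ge0$, and $R_j\ge0$, $j\ge1$, which for
$j\ge1$ satisfy \eqref{model} with $\nu=0$, \eqref{flux}, and
$R_j^2=u_j^2+R_{j+1}^2$. The quantity $u_\infty\equiv\lim_jR_j$
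accounts for the energy at infinite wave number. We regard it as one
more coordinate and include it in all norms and tail sums.

\begin{proposition}\label{limit}
Consider solutions on $[0,1]$ with viscosities tending to zero,
initial data in a fixed closed ball centered at a multiple of $e_0$,
and continuous forces converging uniformly to $Z$. A subsequence
converges, uniformly in each mode, to a weak solution which starts in
that ball and satisfies \eqref{zero} and \eqref{energy}.
\end{proposition}

\begin{proof}
By \eqref{energy} and Gronwall's inequality, $u_0$ and $R_1$ are
uniformly bounded. So each of $u_0-Z$, $u_j$ and $R_j^2$, $j\ge1$, is
uniformly Lipschitz, and we take a diagonal subsequence. It remains to
note that $R_j^2-R_{j+1}^2-u_j^2=2\nu\la^{2j}\int_0^tu_j^2\to0$.
\end{proof}

For a sequence $x$, we again write $w_j=x_j+\eps x_{j-1}$, and let
\[
F_j(x)\equiv\la^{j-1}x_{j-1}w_j-\la^jx_{j+1}w_{j+1},\qquad
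\Pi_j(x)\equiv\la^{j-1}x_{j-1}x_jw_j.
\]
The nonlinearity in \eqref{model} is $\la F_j(u)$, and
$x_jF_j(x)=\Pi_j(x)-\Pi_{j+1}(x)$. The next identity is the usual
basis of weak-strong stability.

\begin{proposition}\label{relative}
Let $R_i^2=x_\infty^2+\sum_{l\ge i}x_l^2$. Assume that for $i\ge j$,
on a compact time interval,
\[
\dot x_i=F_i(x),\qquad\tfrac d{ds}R_i^2=2\Pi_i(x),\qquad
\dot y_i=F_i(y)+g_i,
\]
and that $\la^{2i}(|y_i|+|g_i|)$ is uniformly bounded. Then $v=x-y$
and $\rho_j^2\equiv x_\infty^2+\sum_{i\ge j}v_i^2$ satisfy
\begin{equation}\label{rel}
\frac12\frac d{ds}\rho_j^2=\Pi_j(v)+
\sum_{i\ge j}v_i\big((F'(y)v)_i-g_i\big).
\end{equation}
\end{proposition}

\begin{proof}
Use $F(x)-F(y)=F(v)+F'(y)v$ to differentiate
$\frac12(\sum_{j\le i<n}v_i^2+R_n^2)$. This gives the right hand side
of \eqref{rel} with the sum restricted to $i<n$, plus
$\Pi_n(x)-\Pi_n(v)$. Each term of this difference contains $y_{n-1}$
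or $y_n$, so we can let $n\to\infty$.
\end{proof}

\section{Moment estimates in the mixed model}

We begin with the easier half of both theorems. In this section $u$
is a stationary solution for either force, and $q\equiv\infty$ in the
Brownian case.

\begin{lemma}\label{moments}
We have $\av{\|u\|^p}\le C_\la$ for $2\le p<q$, and
$\av{\Delta_1}\le C_\la$.
\end{lemma}

\begin{proof}
Let $n\ge0$ be the largest integer with $\nu\la^{2n}\le1$, and put
\[
V(u)\equiv\|u\|^2+\sum_{j=0}^n\la^{-j}u_j+3\ge\tfrac12\|u\|^2+1.
\]
The nonlinearity contributes to the derivative of $V$ the amount
\[
\sum_{j=1}^nu_{j-1}w_j-\la\sum_{j=1}^{n+1}u_jw_j\le
u_0^2-(\la-2)\sum_{j=1}^{n+1}u_j^2.
\]
Drag and viscosity contribute at most $-2u_0^2-2E_{n+1}+C\|u\|$. The
total is at most $-V/2+C$. If $\mathcal L$ is the generator, the force
contributes at most $C_\la V^{(p-1)/2}$ to $\mathcal LV^{p/2}$. This
follows from It\^o's formula in the Brownian case, and from
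\[
|V(u+Je_0)^{p/2}-V(u)^{p/2}|\le C_\la(V(u)^{(p-1)/2}J+J^p)
\]
in the other. Hence $\mathcal LV^{p/2}\le-V^{p/2}/4+C_\la$. By
localization and Fatou's lemma, the conditional expectation of
$V(u(t))^{p/2}$ given $u(0)$ is at most $e^{-t/4}V(u(0))^{p/2}+C_\la$.
Stationarity gives, for any $M$,
\[
\av{\min\{V^{p/2},M\}}\le\av{\min\{e^{-t/4}V^{p/2}+C_\la,M\}}.
\]
Letting $t\to\infty$ and then $M\to\infty$ proves the first claim. The
second follows from
$\mathcal L\|u\|^2\le-2\Delta_1+C_\la(1+|u_0|)$.
\end{proof}

The mean energy flux is bounded, but the flux has no sign, so this
does not control $S_3^\nu$. It turns out that the mean absolute value
of its main part is almost nonincreasing in $j$.

\begin{proposition}\label{third}
With $\gamma\equiv\la^3\eps$, we have
$S_3^\nu(j)\le C_\la\la^{-(1-\gamma)j}$ for all $j$ and $\nu$.
\end{proposition}

\begin{proof}
Let
\[
A_j\equiv\la^j\av{|u_j|^3},\qquad B_j\equiv\la^j\av{E_j^{3/2}},\qquad
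G_j\equiv\la^j\av{|u_{j-1}|u_j^2},\qquad
A_*\equiv\sup_j\la^{-\gamma j}A_j.
\]
The supremum is finite, since
$A_j\le\la^j\av{u_j^2}^{1/2}\av{u_j^4}^{1/2}\le C_\la\nu^{-1/2}$ by
Lemma \ref{moments}. Minkowski's inequality gives
$B_j\le8\la^{\gamma j}A_*$.

For $j\ge1$ the derivative of $u_j|u_j|$ has mean zero. Therefore
\[
G_{j+1}\le G_j+\eps\la(B_{j-1}+B_j)+\nu\la^{2j}\av{u_j^2}.
\]
We sum this, using $\sum_{i\le j}\la^{\gamma i}\le\la^{\gamma j}/\gamma$
and Lemma \ref{moments}, and get
\begin{equation}\label{gross}
G_j\le C_\la+16\la^{-2}\la^{\gamma j}A_*.
\end{equation}
The derivative of $u_jE_j^{1/2}$ also has mean zero (add a positive
constant to $E_j$ and let it tend to zero). By \eqref{model} and
\eqref{flux}, this implies
\[
\la^{j+1}\av{E_j^{1/2}u_{j+1}w_{j+1}}\le
2\la^j\av{E_j^{1/2}|u_{j-1}w_j|}+2\av{\Delta_j}.
\]
Since $E_j^{1/2}\ge|u_{j+1}|$, the Cauchy-Schwarz inequality yields
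\[
A_{j+1}\le2(\la G_jB_{j-1})^{1/2}+3\eps\la^2B_{j-1}+C_\la.
\]
Together with \eqref{gross} and $A_0,A_1\le C_\la$, this shows that
$A_*\le C_\la+C_\la A_*^{1/2}+C\la^{-1/2}A_*$. Thus $A_*\le C_\la$.
\end{proof}

\section{Thin waves in the inviscid model}

This section is deterministic. We call a weak solution on $[0,3]$ a
\emph{$b$-burst} if
\begin{equation}\label{burst}
\|u(t)\|\le2,\qquad\|u(0)-e_0\|\le b,\qquad
\Big|u_0(t)-u_0(0)+\la\int_0^tu_1w_1\Big|\le b
\end{equation}
for all $t$. Our goal is the following result.

\begin{proposition}\label{main}
Let $N$ be large, depending on $\la$ and $\eps$. In each of the
following cases, with a suitable $C_\la$, every $b_N$-burst satisfies
$u_N\ge b_N$ on some time interval of length $\frac12\la^{-N-1}$:
\begin{itemize}
\item[(i)] $\theta\in[1,2]$ is arbitrary and $b_N=2^{-N}/C_\la$;
\item[(ii)] $\theta$ equals a certain $\theta_*=\frac\pi2+O(\ell/\la)$
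and $b_N=\exp(-C_\la\sqrt{\log N})$.
\end{itemize}
\end{proposition}

We follow the wave one mode at a time. Set
\[
h\equiv\la^{-10},\qquad\eta_1\equiv h,\qquad\eta_2\equiv\eps h,\qquad
\eta_{j+1}\equiv\eta_j^{3/2}\quad(j\ge2).
\]
Step $n$ will begin at a time $t_n$ when $u_{n+1}=hu_n>0$. We then
rescale by
\begin{equation}\label{rescale}
a_n\equiv u_n(t_n),\qquad
x_j(s)\equiv a_n^{-1}u_{n+j}\Big(t_n+\frac s{\la^{n+1}a_n}\Big),
\end{equation}
with $u_i\equiv0$ for $i<0$. This gives $\dot x_j=F_j(x)$ for $j>-n$.

A \emph{state} is a sequence $(x_j)_{j\in\mathbb Z}$ together with a
number $x_\infty\ge0$, and $R_j^2=x_\infty^2+\sum_{i\ge j}x_i^2$ are its
tail energies. Let $\K_\beta$ be the set of states with
\[
x_0=1,\quad x_1=h,\quad|x_j|\le(\tfrac23)^j\ \ (j<0),\quad
R_j\le\max\{\eta_j,\beta\}\ \ (j\ge2).
\]
So $\beta$ bounds the rough background ahead of the wave. A path of
states is a \emph{$\delta$-solution} if $\dot x_j=F_j(x)$ for $j\ge0$,
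$\frac d{ds}R_j^2=2\Pi_j(x)$ for $j\ge2$, the sequence
$((\frac32)^jx_j)_{j<0}$ is continuous in the supremum norm, and
\begin{equation}\label{delta}
\Big|x_j(s)-x_j(0)-\int_0^sF_j(x)\Big|\le\delta(\tfrac23)^j
\qquad(j<0).
\end{equation}

The quadratic map $F$ is bounded on the Banach space $\mathcal B$ with
the norm $\sup_{j<0}(\frac32)^j|x_j|+\sup_{j\ge0}\la^j|x_j|$. Hence
each state in $\K_0$ gives a unique local solution of $\dot x=F(x)$ in
$\mathcal B$, which we call \emph{smooth}. It is a $0$-solution with
$x_\infty=0$. Each $\delta$-solution below either exists on
$[0,20\ell]$, or can be continued as long as it is bounded in
$\mathcal B$.

The first lemma shows that the front of the wave stays sharp.

\begin{lemma}\label{front}
Assume that $\frac d{ds}R_j^2=2\Pi_j(x)$ and
$R_j(0)\le\max\{\eta_j,\beta\}$ for $j\ge3$, and that $|x_2|\le2h$ on
$[0,T]$, where $T\le20\ell$. Then on $[0,T]$,
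\begin{equation}\label{ahead}
R_{j+1}\le\max\{\tfrac12\eta_j,\tfrac32\beta\}\qquad(j\ge2).
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot R_{j+1}\le\la^j|x_j|(R_{j+1}+\eps|x_j|)$. Uniformly in
$j\ge2$, $\ell\la^j\eta_{j-1}=o(1)$ and
$\eps\ell\la^j\eta_{j-1}^2=o(\eta_j)$. So if $|x_j|\le2\eta_{j-1}$ on
$[0,T]$, then $R_{j+1}\le(1+o(1))\beta+o(\eta_j)$, which implies
\eqref{ahead}. This applies to $j=2$. For $j>2$, by induction, either
it applies or $R_{j+1}\le R_j\le\frac32\beta$ on $[0,T]$.
\end{proof}

\begin{lemma}\label{step}
Let $x$ be a $\delta$-solution with $x(0)\in\K_\beta$, where
$\delta\le\frac1{100}$ and $\beta\le\eta_2$. There is a first time
$T\in[9\ell,11\ell]$ when $x_2=hx_1$, and
\begin{equation}\label{end}
x_0(T)=\cos\theta+O(\ell/\la),\qquad
a\equiv x_1(T)=\sin\theta+O(\ell/\la)\in[\tfrac45,\tfrac65].
\end{equation}
On $[0,T]$ we have \eqref{ahead}, $|x_2|\le hx_1\le2h$, and
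$|x_j|\le2(\frac23)^j$ for $j\le0$. Also, $x_0\ge\frac12$ on $[0,1]$.
The state $x^+_j\equiv x_{j+1}(T)/a$ belongs to $\K_{2\beta}$, and in
fact
\begin{equation}\label{margin}
|x_j^+|\le\tfrac9{10}(\tfrac23)^j\ \ (j<0),\qquad
R_j(x^+)\le\max\{\tfrac58\eta_j,2\beta\}\ \ (j\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Write $x_0=r\cos\phi$ and $x_1=r\sin\phi$. Let $[0,T]$ be the largest
interval on which
\[
s\le20\ell,\quad|r-1|\le\tfrac12,\quad\tfrac h2\le\phi\le\tfrac52,
\quad|x_2|\le hx_1,\quad|x_j|\le2(\tfrac23)^j\ \ (j<0).
\]
We show that it can only end with $x_2=hx_1$. Lemma \ref{front} holds
on it. In particular, the norm in $\mathcal B$ stays bounded when
$\beta=0$, and always $|x_3|+|w_3|\le C\eps h$. For $j<0$ we have
\begin{equation}\label{wakeF}
|F_j(x)|\le C(4\la/9)^j,
\end{equation}
so \eqref{delta} gives $|x_j|\le1.02\,(\frac23)^j$.

Put $f_0\equiv\la^{-1}x_{-1}w_0=O(1/\la)$,
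$f_1\equiv-\la x_2w_2=O(\la h^2x_1^2)$, and
$\psi\equiv\log\tan(\phi/2)$. The equations for $x_0,x_1$ become
\begin{equation}\label{polar}
\dot r=f_0\cos\phi+f_1\sin\phi,\qquad
\dot\psi=\frac{\dot\phi}{\sin\phi}
=r+\eps r\cot\phi+\frac{f_1\cot\phi-f_0}r.
\end{equation}
Thus $\dot\phi=x_1(1+O(1/\la))$. With $\tau(s)\equiv\int_0^sx_1$, we get
\begin{equation}\label{core}
r=1+O(\ell/\la),\quad\psi=\psi(0)+s+O(\ell^2/\la),\quad
\phi=\phi(0)+\tau(1+O(1/\la)).
\end{equation}
Here $\phi(0)=\arctan h$ and $\psi(0)=-10\ell+O(1)$. In particular,
$x_1$ is comparable to $h+\tau$. Solving the equation for $x_2$, we find
\begin{equation}\label{seed}
x_2=\eps e^{\la\tau}z,\qquad
z(s)\equiv\frac{x_2(0)}\eps+
\int_0^se^{-\la\tau}\Big(\la x_1^2-\frac{\la^2}\eps x_3w_3\Big).
\end{equation}
So $z$ differs from $\int\la e^{-\la\tau}x_1\,d\tau$ by at most $2h$, and
\begin{equation}\label{zbound}
-2h\le z\le C/\la,\qquad z\ge c/\la\ \text{ when }\tau\ge1/\la.
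\end{equation}
It follows that $x_2\ge-6\eps h>-hx_1$. The bound $x_2\le2h$ forces
$\tau\le\theta+C\ell/\la$, so $\phi<\frac52$ and $s\le11\ell$ by
\eqref{core}. Hence $x_2(T)=hx_1(T)\ge ch^2$. Now \eqref{seed} and
\eqref{zbound} give $\tau(T)=\theta+O(\ell/\la)$, and \eqref{end}
follows. The remaining claims are consequences of \eqref{core},
$a\ge\frac45$, and the bounds already obtained.
\end{proof}

The equation for $x_2$ and the same bounds show that the threshold is
crossed quickly:
\begin{equation}\label{cross}
\frac d{ds}\log\frac{x_2}{x_1}\ge\la x_1-C\ge\frac\la4
\qquad\text{when }\phi\ge\tfrac12\text{ and }s\le T.
\end{equation}

Lemma \ref{step} allows the background to double at each step. This
is enough for case (i), but (ii) requires a much finer estimate. Let
$\omega\equiv\la/\eps$ and $K\ge3$, and let either $c_j=4^j$ for all
$j$, or $c_j=2^{-j^2}$ for all $j$. For two states $x,y$ with
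$y_\infty=0$, let $v=x-y$ and $\rho_j$ be as in Proposition
\ref{relative}, and put
\[
W\equiv\sup_{j<0}2^j|v_j|,\qquad
Q(x,y)\equiv W^2+\omega^2\sum_{j=2}^Kc_j\rho_j^2,\qquad
D(x,y)\equiv W^2+\omega^2\sum_{j=2}^Kc_jv_j^2.
\]

\begin{lemma}\label{compare}
Let $x$ be as in Lemma \ref{step}, with $\beta\le h^K$ in addition,
and let $y$ be a smooth solution starting in $\K_0$. Let $Q$, $D$ and
$e\equiv\delta^2+\omega^2c_K\rho_{K+1}^2$ be computed from $x(0),y(0)$,
and let subscripts indicate the solution. Then
\begin{gather}
a_x^2\,Q(x^+,y^+)\le Q-\tfrac23D+Ce,\label{lyap}\\
\sup_{[0,T_x]}|x_j|\le2\sup_{[0,T_y]}|y_j|+C2^{-j}(D+e)^{1/2}
\qquad(j<0).\label{behind}
\end{gather}
\end{lemma}

The gain in \eqref{lyap} comes from the shift of indices. The error
$\omega^2c_K\rho_{K+1}^2$ allows for a part of the background that
keeps running ahead of the wave. We postpone the proof to the end of
the section and first draw the consequences.

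Let $Q_\infty$ denote $Q$ with $c_j=4^j$ and $K=\infty$. For these
weights $D\ge\frac34Q_\infty$. So for $\beta=0$, letting $K\to\infty$
in \eqref{lyap} gives
\begin{equation}\label{contract}
Q_\infty(x^+,y^+)\le\tfrac{25}{32}\,Q_\infty(x(0),y(0))+C\delta^2.
\end{equation}
The set $\K_0$ is compact in the metric $Q_\infty^{1/2}$, and smooth
solutions define a contraction $y(0)\mapsto y^+$ on it. We denote its
unique fixed point by $Y$. It describes a self-similar wave.

\begin{lemma}\label{lossless}
There is $\theta_*=\frac\pi2+O(\ell/\la)$ for which the smooth solution
$y$ starting from $Y$ satisfies
\begin{equation}\label{nowake}
\mu_n\equiv\sup_{j\le-n}\sup_{[0,T]}|y_j|\le2^{-2^n}\qquad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We first check that $a$ and each $Y_j$ are continuous in $\theta$.
Along a convergent sequence of parameters, the bounds of Lemma
\ref{step} let us pass to a subsequence for which the times $T$ and
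all modes of the solutions converge. The limit solves $\dot y=F(y)$
and is bounded in $\mathcal B$, so it is a smooth solution, and it
starts in $\K_0$. It satisfies $y_2\le hy_1$ up to the limiting time,
with equality there. By \eqref{cross}, equality cannot occur earlier.
So the limit starts at a fixed point, and uniqueness proves continuity.

The fixed point property means that $aY_{-1}=y_0(T)$ and
\begin{equation}\label{telescope}
a^{n+1}Y_{-n-1}-a^nY_{-n}=a^n\int_0^TF_{-n}(y)\qquad(n\ge1).
\end{equation}
By \eqref{wakeF} and \eqref{end}, the limit
$\Lambda(\theta)\equiv\lim_na^nY_{-n}$ exists uniformly in $\theta$
and equals $\cos\theta+O(\ell/\la)$. It is the amplitude which the wave
leaves behind. Being continuous, $\Lambda$ has a zero
$\theta_*=\frac\pi2+O(\ell/\la)$. For this value, summing
\eqref{telescope} gives
\[
\mu_n\le2\sum_{i\ge n}(\tfrac65)^{i-n}\int_0^T|F_{-i}(y)|.
\]
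Hence $\mu_1\le C\ell/\la\le\frac14$ by \eqref{wakeF}. For $n\ge2$ we
get $\mu_n\le C\ell\la^{-n}\mu_{n-1}^2\le\mu_{n-1}^2$.
\end{proof}

We now return to bursts, always with $b\le1/\la$. Suppose that step
$n\ge1$ begins with $a_n\ge\frac12(\frac45)^n$. The rescaled solution
\eqref{rescale} violates $\dot x_j=F_j(x)$ only for two indices. For
$j=-n$ the integrated error is at most $2b/a_n$. For $j=-n-1$ it is at
most $80\ell\la^{-n-1}a_n^{-2}$ on $[0,20\ell]$. So $x$ is a
$\delta_n$-solution with
\[
\delta_n\equiv\tfrac1{100}(\tfrac56)^n.
\]
Denote its initial state by $X_n$. If $X_n\in\K_\beta$ with
$\beta\le\eta_2$, then Lemma \ref{step} starts step $n+1$, with
$X_{n+1}=x^+$ and $a_{n+1}=a\,a_n\ge\frac12(\frac45)^{n+1}$. The sum of
$20\ell/(\la^{n+1}a_n)$ over all steps is $o(1)$. Thus the process
stays inside $[0,3]$ if it begins by time $2.9$.

\begin{lemma}\label{launch}
There is $C_\la$ such that if $m\ge1$ and
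$\beta\equiv bC_\la^m\le\eta_2$, then each $b$-burst begins step $m$ at
some time $t_m\le2.9$, with $a_m\ge\frac12(\frac45)^m$ and
$X_m\in\K_\beta$. For $c_j=2^{-j^2}$ and any $K$,
\[
Q(X_m,Y)\le C(\tfrac45)^m+\beta^2.
\]
\end{lemma}

\begin{proof}
Let $U$ solve $U_j'=\la F_j(U)$, $j\ge0$, with $U_{-1}\equiv0$ and
$U(0)=e_0$. It exists as long as $\sup_j\la^j|U_j|$ is bounded. While
$t\le\frac52$ and $|U_1|\le hU_0$, Lemma \ref{front} applies to
$x_j=U_{j-1}$ with $s=t$ and $\beta=0$. Therefore $U_0=1+o(1)$ and
$U_1'=\la U_0(U_1+\eps(1+o(1)))$. Since $\eps\ge e^{-2\la}$, the mode
$U_1$ reaches $hU_0$ before time $\frac52$. At that moment step $0$
begins, with a state in $\K_0$.

The discussion before the lemma applies to $U$, also for $n=0$. So $U$
goes through all steps, at times $\bar t_n\le2.6$, with amplitudes at
least $\frac9{10}(\frac45)^n$ and states $\bar X_n\in\K_0$. By
\eqref{contract}, $Q_\infty(\bar X_n,Y)\le C(\frac45)^n$.

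Let $v=u-U$, and let $\xi(t)$ be the expression inside the last
absolute value in \eqref{burst}. Add the equation for $v_0-\xi$,
multiplied by $v_0-\xi$, to \eqref{rel} with $j=1$. The terms
$\Pi_1(v)$ cancel, and we obtain
\[
\big((v_0-\xi)^2+\rho_1^2\big)'\le
C\la\sup_j\{\la^j|U_j|\}\|v\|^2+C\la b\|v\|.
\]
By Lemma \ref{step}, the supremum has integral at most $C_\la$ over
each step. So $\|v\|\le bC_\la^m$ on $[0,\bar t_{m+1}]$.

The function $U_{m+1}-hU_m$ vanishes at $\bar t_m$. Its derivative
there is $(1+o(1))\la^{m+1}hU_m^2\ge C_\la^{-m}$. Its second derivative
and $\|U'\|$ are at most $C_\la^m$ on the two adjacent steps, whose
lengths are at least $C_\la^{-m}$. After increasing $C_\la$, the
intermediate value theorem gives a time $t_m$ with $u_{m+1}=hu_m$ and
\[
|t_m-\bar t_m|+\|u(t_m)-U(\bar t_m)\|\le bC_\la^m.
\]
Increasing $C_\la$ once more, we have $a_m\ge\frac12(\frac45)^m$ and
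$\|X_m-\bar X_m\|\le\beta/(4\omega)$. Since $\bar X_m$ satisfies
\eqref{margin} with $0$ in place of $\beta$, it follows that
$X_m\in\K_\beta$. The bound on $Q$ follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
If step $N$ begins with a state to which Lemma \ref{step} applies,
then $u_N\ge a_N/2$ for a time
$(\la^{N+1}a_N)^{-1}\ge\frac12\la^{-N-1}$. So we need to reach this
step with $a_N\ge2b_N$. In case (i), we use Lemma \ref{launch} with
$m=1$ and then apply Lemma \ref{step} repeatedly, doubling $\beta$ each
time.

Consider case (ii). Take $c_j=2^{-j^2}$,
$K=\lceil\sqrt{\log_2N}\,\rceil$, and $\beta=h^K$, so that
$\beta\le\eta_2$ for large $N$. Write $Q_n,D_n,e_n$ for the quantities
of Lemma \ref{compare} with initial states $X_n,Y$. Let
$m=\lceil C\ell K\rceil$ with $C$ large; then $K+2\le m<N$. If $C_\la$ in
(ii) is large enough, Lemma \ref{launch} gives
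\[
X_m\in\K_\beta,\qquad Q_m+\sum_{i\ge m}\delta_i^2\le\beta^2,\qquad
a_m\ge4b_N.
\]
It remains to prove by induction that for $m\le n\le N$,
\begin{equation}\label{induct}
X_n\in\K_\beta\qquad\text{and}\qquad\tfrac12a_m\le a_n\le2a_m.
\end{equation}

Assume this up to some $n<N$. Since
$e_i\le\delta_i^2+16\cdot2^{-K^2}Q_i\le\delta_i^2+16Q_i/N$, we get from
\eqref{lyap}, for $m\le i\le n$,
\[
a_{i+1}^2Q_{i+1}+\tfrac23a_i^2D_i\le
(1+C/N)a_i^2Q_i+Ca_i^2\delta_i^2.
\]
There are at most $N$ steps, and $a_{n+1}\ge\frac25a_m$. Therefore
\begin{equation}\label{sum}
\max_{m\le i\le n+1}Q_i+\sum_{i=m}^n(D_i+e_i)\le C\beta^2.
\end{equation}
In particular,
$R_j(X_{n+1})\le R_j(Y)+C\beta/\omega\le\frac58\eta_j+\frac14\beta$ for
$j\ge2$. Together with \eqref{margin}, this gives $X_{n+1}\in\K_\beta$.

To control the amplitude, we follow the energy in a window moving with
the wave. Let $H_i\equiv a_i^2R_{-K}(X_i)^2$. During step $i$ this
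energy changes only by the flux through the rear edge, and then the
last mode is dropped from the window. Since
$\ell\la^{-K-1}|w_{-K}|\le1$, we find from \eqref{flux} and
\eqref{behind} that
\[
|H_{i+1}-H_i|\le Ca_i^2\sup_{[0,T]}(x_{-K}^2+x_{-K-1}^2)
\le Ca_m^2\big(\mu_K^2+4^K(D_i+e_i)\big).
\]
By \eqref{nowake} and \eqref{sum}, for large $N$,
\[
|H_{n+1}-H_m|\le Ca_m^2\big(2^{K^2-2^{K+1}}+4^Kh^{2K}\big)
\le\tfrac1{10}a_m^2.
\]
On the other hand, $1\le R_{-K}(Y)^2\le1.1$ by \eqref{nowake}, and
$|R_{-K}(X_i)-R_{-K}(Y)|\le C2^K\beta$ by \eqref{sum}. So
$a_i^2\le H_i\le1.2\,a_i^2$ for $i=m$ and $i=n+1$. This proves
\eqref{induct} for $n+1$.
\end{proof}

We finish the section by comparing two solutions over one step.

\begin{proof}[Proof of Lemma \ref{compare}]
We first treat the modes $0,1,2$, regarding their neighbors as given.
Let $T_*\equiv\min\{T_x,T_y\}$. For any quantity $f$ from the proof of
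Lemma \ref{step}, let $[f]$ denote its value for $x$ minus its value
for $y$, at the same time $s\le T_*$. Put
\[
I\equiv\omega|[x_2](0)|+
\sup_{[0,T_*]}\big(|[x_{-1}]|+\eps^{-1}|[x_3]|\big),\qquad
d\equiv\sup_{[0,T_*]}\big(|[r]|+|[\psi]|\big).
\]
Both $[r]$ and $[\psi]$ vanish at $s=0$, and $d=o(1)$ by \eqref{core}.
From $\sin\phi=1/\cosh\psi$ and $\cot\phi=-\sinh\psi$ we have
\[
|[x_0]|\le Cd,\qquad|[x_1]|\le Cd\,y_1,\qquad
|[\cot\phi]|\le Cd/y_1,\qquad|[\tau]|\le Cd\,\tau_y.
\]
Hence
$|[e^{-\la\tau}x_1^2]|\le Cd\,y_1^2(1+\la\tau_y)e^{-\la\tau_y/2}$, and
the integral of this is at most $Cd/\la^2$. Also
$|[x_3w_3]|\le C\eps^2h(I+|[x_2]|)$. Thus \eqref{seed} gives
\[
|[z]|\le C(d+I)/\la+\eps\sup|[x_2]|.
\]
When $\tau_y\le2/\la$, we have $|[x_2]|\le C\eps(d+|[z]|)$. Otherwise,
by \eqref{zbound}, both values of $z$ are at least $c/\la$ and
\begin{equation}\label{logdiff}
|[\log x_2]|\le C\la(d+|[z]|).
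\end{equation}
In both cases $|[x_2]|\le C\la hy_1(d+|[z]|)$. We conclude that
\[
|[z]|\le C(d+I)/\la,\qquad|[x_2]|\le Chy_1(\la d+I).
\]
It follows that $|[f_0]|\le C(d+I)/\la$ and
$|[f_1]|\le C\la^2h^2y_1^2(d+I)$. Then \eqref{polar} yields
$|[\dot r]|+|[\dot\psi-r]|\le C(d+I)/\la$. Integrating twice over a time
of order $\ell$ and absorbing $d$, we obtain $d\le C\ell^2I/\la$.

At time $T_*$ both angles exceed $\frac12$. So \eqref{cross} and
\eqref{logdiff} bound $|T_x-T_y|$ by $C(d+I/\la)$. As
$|\dot x_1|,|\dot y_1|\le C$, we arrive at
\begin{equation}\label{sigma}
\sigma\equiv|T_x-T_y|+|a_x-a_y|\le C\ell^2I/\la.
\end{equation}

Next we adjust $y$ so that it finishes the step together with $x$. On
$[0,T_x]$ define
\[
\bar y(s)\equiv\kappa(s)\,y(sT_y/T_x),\qquad v\equiv x-\bar y,
\]
where $\kappa$ is affine, $\kappa(0)=1$, and $\kappa(T_x)=a_x/a_y$. From
now on $W$ and $\rho_j$ refer to this $v$. We have $v(0)=x(0)-y(0)$ and
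$v_{j+1}(T_x)=a_x(x_j^+-y_j^+)$. Moreover $\dot{\bar y}=F(\bar y)+g$,
where $|g_j|\le C\sigma\sup(|y_j|/\ell+|F_j(y)|)$. By Lemma \ref{step},
\begin{equation}\label{g}
|g_j|\le C\sigma\ell^{-1}(\tfrac23)^j\ \ (j<0),\qquad
|g_j|\le C\sigma\eta_{j-1}\ \ (j\ge3).
\end{equation}
For both solutions $|\dot x_0|\le C$ and $|\dot x_2|\le C\la h$. So the
first part of the proof shows that on $[0,T_x]$,
\begin{equation}\label{inputs}
|v_0|\le C\ell^2I/\la=o(I),\qquad
\omega\eps|v_2|\le C\la\ell^2hI=o(I).
\end{equation}

Behind the wave, $2^j|F_j(x)-F_j(\bar y)|\le C\la^{-1}(W+|v_0|)$ for
$j<0$. Therefore \eqref{delta} and \eqref{sigma}--\eqref{inputs} give
\begin{equation}\label{W}
\sup W\le W(0)+\delta+o(\sup W+I).
\end{equation}

Ahead of the wave, we use the two quantities
\[
G\equiv\omega^2\sum_{j=2}^Kc_j\rho_{j+1}^2,\qquad
L\equiv\omega^2\Big(\sum_{j=3}^Kc_jv_j^2+c_K\rho_{K+1}^2\Big).
\]
Put $\tilde v_2\equiv\eps v_2$, $\tilde v_j\equiv v_j$ for $j\ge3$, and
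$V_j\equiv|\tilde v_{j-1}|+|v_j|+|v_{j+1}|$. Let $3\le j\le K+1$. Since
$\beta\le h^K$, the modes $j-1,j,j+1$ of $x$ and $\bar y$ are at most
$Ch^{j-2}\le C\la^{-3j}$ in absolute value. Hence
\begin{equation}\label{near}
|F_j(x)-F_j(\bar y)|\le C\la^{-2j}V_j,\qquad
|\Pi_j(v)|\le C\la^{-2j}(\tilde v_{j-1}^2+v_j^2).
\end{equation}
For every $j\ge3$ we also have
\begin{equation}\label{far}
|(F'(\bar y)v)_j|\le C\la^j\eta_{j-2}V_j,\qquad
4^j(\la^j\eta_{j-2}+\omega\eta_{j-1})\le\la^{-3}2^{-(j+1)^2}.
\end{equation}
When $j=3$, the factor $\eps$ in $\tilde v_2$ is available because
$|\bar y_3|\le C\eps h$.

Now differentiate $G$ and $L$, using \eqref{rel} for the tails. The
terms covered by \eqref{near} contribute at most
$C\la^{-3}(L+\omega^2\tilde v_2^2)$, since $c_j/c_{j\pm1}\le8^j$. The
$i^{\rm th}$ term of the series in \eqref{rel}, as well as $v_ig_i$,
enters with total weight at most $C\omega^24^i$. By \eqref{g} and
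\eqref{far}, all these contribute at most
\[
C\la^{-3}\sum_{i\ge3}2^{-(i+1)^2}(\omega^2V_i^2+\sigma^2)
\le C\la^{-3}(L+\omega^2\tilde v_2^2+\sigma^2),
\]
where we used $2^{-i^2}\le c_{\min\{i,K\}}$. By \eqref{sigma} and
\eqref{inputs}, then,
\begin{equation}\label{GL}
|\dot G|+|\dot L|\le C\la^{-3}(L+I^2).
\end{equation}
In particular, $\sup L\le2L(0)+o(I^2)$.

It remains to close the estimates. On $[0,T_*]$ we have
$|\bar y_{-1}-y_{-1}|+\eps^{-1}|\bar y_3-y_3|\le C\sigma$, so
\[
I\le\omega|v_2(0)|+2\sup W+C\sup L^{1/2}+o(I).
\]
Combining this with \eqref{W} and the bound on $L$, we find
\[
I^2+\sup W^2+\sup L\le C(D+e).
\]
This proves \eqref{behind}. Finally $G(0)=Q-D$ and $W(0)^2\le D$. So
\eqref{inputs}, \eqref{W} and \eqref{GL} give
\[
a_x^2Q(x^+,y^+)=G(T_x)+\tfrac14\max\{W(T_x),|v_0(T_x)|\}^2
\le Q-D+\tfrac3{10}D+C\delta^2+o(D+e),
\]
and \eqref{lyap} follows.
\end{proof}

\section{Intermittency in the mixed model}

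We only have to show that the force launches bursts often enough. By
Lemma \ref{moments} there is $M$, independent of $\nu$, such that
$\Prob(\|u(0)\|\le M)\ge\frac12$. Recall that $u(0)$ is independent of
the subsequent force.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\theta=\theta_*$. Then $\gamma=\la^3\eps\le e^{-\la}$, and the
first bound in \eqref{precise} is Proposition \ref{third}. For
$3\le p<r$, H\"older's inequality and Lemma \ref{moments} give
\begin{equation}\label{holder}
S_p^\nu(j)\le C_\la S_3^\nu(j)^{(r-p)/(r-3)}.
\end{equation}
Letting $r\to\infty$ shows that $\zeta_p^-\ge1-\gamma$. Since
$S_p^\nu(j)\ge\Prob(u_j\ge1)$, it is enough to prove the second bound
in \eqref{precise}.

Let $\mathcal H=-\mathcal H$ be a compact set of paths in $C([0,1])$
starting at zero, with Wiener measure at least $\frac12$. After
increasing $M$, these paths are bounded by $M$. Fix a large $N$ and set
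$A\equiv C_1/b_N$, with $b_N$ from Proposition \ref{main}(ii) and
$C_1\ge2$ depending only on $\la$. Let $\chi(t)\equiv A\min\{A^2t,1\}$,
so that $\int_0^1(\chi')^2=A^4$. The Cameron-Martin formula and the
symmetry of $\mathcal H$ give
\[
\Prob(Z-\chi\in\mathcal H)=e^{-A^4/2}
\Big\langle\mathbf 1_{\mathcal H}(Z)\cosh\int_0^1\chi'\,dZ\Big\rangle
\ge\tfrac12e^{-A^4/2}.
\]
We claim that for all small enough $\nu$, whenever $\|u(0)\|\le M$ and
$Z-\chi\in\mathcal H$,
\begin{equation}\label{claim}
|\{t\in[0,1]:u_N(t)\ge1\}|\ge(2A)^{-1}\la^{-N-1}.
\end{equation}

Suppose this fails along a sequence $\nu\to0$. By compactness of
$\mathcal H$ and Proposition \ref{limit}, a subsequence converges to a
weak solution $u$ with $\|u(0)\|\le M$ and $Z-\chi\in\mathcal H$. As
long as $|u_0|\le2A$ and $R_1\le A$, both $R_1'$ and $|(u_0-Z)'|$ are at
most $6\la A^2$. So these two bounds persist on $[0,A^{-2}]$, and
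$\|u(A^{-2})-Ae_0\|\le3M+12\la$.

Consider $\hat u(t)\equiv A^{-1}u(A^{-2}+t/A)$ on $[0,3]$. It is a weak
solution whose lowest mode has drag coefficient $1/A$ and is driven by
a path bounded by $2M/A$. The corresponding version of \eqref{energy}
gives $\|\hat u\|\le2$ for large $A$. Hence $\hat u$ is a $b_N$-burst
if $C_1$ is large enough. By Proposition \ref{main}, $u_N\ge Ab_N\ge2$
on a subinterval of $[0,1]$ of length $(2A)^{-1}\la^{-N-1}$. Since the
mode $N$ converges uniformly, this is a contradiction, and
\eqref{claim} holds.

By stationarity, for small $\nu$,
\[
\Prob(u_N\ge1)=\Big\langle\int_0^1\mathbf 1_{\{u_N\ge1\}}\,dt
\Big\rangle\ge\frac{e^{-A^4/2}}{8A}\,\la^{-N-1}.
\]
As $A=C_1\exp(C_\la\sqrt{\log N})$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The lower bound on $\zeta_p^-$ follows from Proposition \ref{third}
and \eqref{holder}, with $r\to q$. Let $A\equiv C_1/b_N$, now with
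$b_N$ from Proposition \ref{main}(i). With probability at least
$cA^{-q}$ the following happens: $\|u(0)\|\le M$, the force has
exactly one jump in $[0,2]$, this jump occurs in $[0,1]$, and its size
$J$ lies in $[A,2A]$. The energy does not increase before the jump, so
$\|u-Je_0\|\le M$ right after it.

Repeat the compactness argument on the unit interval following the
jump, where there is no force, passing to a subsequence along which
$J$ converges. The limit, rescaled by $J$, is a $b_N$-burst. So for
small $\nu$ we have $u_N\ge1$ during a time at least
$(4A)^{-1}\la^{-N-1}$ on the above event. Therefore
\[
\liminf_{\nu\to0}\Prob(u_N\ge1)\ge cA^{-q-1}\la^{-N-1}
\ge C_\la^{-1}2^{-(q+1)N}\la^{-N},
\]
which is the required bound on $\zeta_p^+$. If $\la\ge2^{4(q+1)}$, then
$\zeta_4^+\le\frac54<\frac43(1-\gamma)\le2\zeta_2^-$.
\end{proof}

\section{Appendix}

We include the standard argument for Proposition \ref{exist}. Let
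$H^s$ be the space with the norm $(\sum_j\la^{2sj}u_j^2)^{1/2}$. The
nonlinearity in \eqref{model}, \eqref{zero} is a bounded quadratic map
from $H^0$ to $H^{-1}$. The diagonal semigroup generated by the drag
and the viscosity maps $H^{-1}$ to $H^0$ with norm at most
$C(\nu t)^{-1/2}$. The contraction principle, applied to Duhamel's
formula for $u-Ze_0$, thus gives a unique local solution with
$u-Ze_0\in C([0,T],H^0)$. It depends continuously on the initial datum
and can be continued while its norm stays bounded.

The nonlinear term lies in $L^2([0,T],H^{-1})$, so the linear energy
estimate gives $u\in L^2([0,T],H^1)$. Hence $\Pi_n(u)\to0$ in
$L^1([0,T])$ as $n\to\infty$. Summing the equations for $u_i^2$ now
yields \eqref{flux} and \eqref{energy}. The latter and Gronwall's
inequality show that the solution is global.

For the two random forces, continuous dependence makes the Markov
process Feller. Since $\mathcal L\|u\|^2\le-u_0^2-2\Delta_1+C_\la$, the
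solution starting from zero satisfies
$\nu\int_0^t\av{\|u\|_{H^1}^2}\le C_\la t$. The embedding
$H^1\subset H^0$ is compact, so the time averages of its laws are
tight. By the Krylov-Bogoliubov argument, any of their limit points is
a stationary measure.

\end{document}
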